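\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\FF{{\mathbb F}}
\def\M{{\cal M}}
\def\sln{\mathfrak{sl}_n}
\def\g{\mathfrak{g}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\Id{\mathrm{Id}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}
\title{Linear preservers of the zeros of a polynomial,\\ without invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\p$ be any noncommutative polynomial with zero constant term over an infinite field. We prove that, for large $n$, a linear map on $\M_n(\FF)$ which preserves the zeros of $\p$ either is standard on trace-zero matrices or preserves the zeros for a trivial reason. The map may be singular. For multilinear polynomials of degree $k$ we list all linear preservers when $n\ge 3k+23$.
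\end{abstract}

\section{Introduction}

Which linear maps on a matrix algebra carry solutions of a polynomial equation to solutions? For one variable and bijective maps the answer is due to Howard \cite{How} and to Botta, Pierce and Watkins \cite{BPW}. Li and Pierce \cite{LP} began to weaken the invertibility assumption, and Li, Tsai, Wang and Wong \cite{LTWW} treated non-bijective maps for polynomials with simple roots.

In several variables the model case is $xy-yx$, whose bijective preservers were found by Watkins \cite{Wat}. Twenty-five years later Omladi\v c, Radjavi and \v Semrl \cite{ORS} removed bijectivity: on complex matrices of size at least three, a linear commutativity preserver is standard or has commutative range. Bre\v sar and \v Semrl \cite{BS} extended this to central simple algebras. Singular preservers of the zeros of $xy$ are treated in \cite{LTWW2}. The general question was raised by Chebotar, Fong and Lee.
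\medskip

{\bf Problem} \cite[Problem 1.1]{CFL}. Given a polynomial $\p$ of degree at least two in noncommuting variables, describe the linear maps on $\M_n(\FF)$ which preserve its zeros.
\medskip

They conjectured that, for large $n$, the bijective ones are standard. Guterman and Kuzma \cite{GK} obtained the first results for whole classes of multilinear polynomials. They allow nonlinear maps, but require surjectivity or preservation in both directions. Alaminos, Bre\v sar, \v Spenko and Villena \cite{ABSV} proved the conjecture for multilinear polynomials of degree less than $2n$, provided that the characteristic is zero, $n\ne2,4$, and the image of the identity is scalar. To our knowledge, singular preservers in several variables have been described only for particular polynomials.

We show that the alternative of \cite{ORS} is a general phenomenon. For large $n$ it has a counterpart for {\em every\/} polynomial with zero constant term, over every infinite field, with no assumption on the map except linearity. If the constant term is nonzero, we obtain the same conclusion up to one further, very restrictive, possibility. We do not treat finite fields or small $n$.
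\medskip

In what follows $\FF$ is an infinite field, $\M_n=\M_n(\FF)$, and $\sln$ is the subspace of trace-zero matrices. The letter $\g$ stands for either $\M_n$ or $\sln$. The matrix units are $E_{ij}$, and $X^t$ is the transpose of $X$. A rank-one matrix is written as $v\xi$, with a column $v$ and a row $\xi$. Recall that $\sln$ is spanned by rank-one nilpotents, and that it lies in every similarity invariant subspace containing a nonscalar matrix. Linear maps, similarities, traces and direct sums are applied to tuples componentwise.

\begin{de}
A {\em zero\/} of $\p\in\FF\langle x_1,\dots,x_k\rangle$ is a $k$-tuple $A$ of square matrices over $\FF$, of any common size, with $\p(A)=0$. A {\em relation\/} of $\p$ is a polynomial vanishing at all zeros of all sizes. A map $\Phi:\M_n\to\M_n$ {\em preserves the zeros\/} of $\p$ if $\p(A)=0$ implies $\p(\Phi(A))=0$.
\end{de}

\begin{de}
A linear map $\Phi$ is {\em standard on $\g$\/} if there are $\gamma\in\FF\setminus\{0\}$, $T\in\GL_n(\FF)$ and a linear functional $\mu$ such that one of the formulas
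\begin{align}
\Phi(X)&=\gamma\,TXT^{-1}+\mu(X)\Id,\label{st1}\\
\Phi(X)&=\gamma\,TX^tT^{-1}+\mu(X)\Id\label{st2}
\end{align}
holds for all $X\in\g$.
\end{de}

\begin{de}
The {\em hull\/} ${\cal H}_n$ consists of the tuples $X\in\M_n^k$ which satisfy all relations of degree one and have $\Tr X=\Tr A$ for some zero $A$ of size $n$. A linear map $\Phi$ is {\em degenerate\/} if $\p(\Phi(X))=0$ for all $X\in{\cal H}_n$.
\end{de}

A degenerate map preserves zeros trivially, since it uses nothing about a zero except traces and linear dependencies. If $\p$ is multilinear of degree $k\ge2$, then ${\cal H}_n=\M_n^k$, and degeneracy means that $\p$ vanishes on the range of $\Phi$.

\begin{remark}\label{ext}
We often pass to the algebraic closure $\overline\FF$. Since $\GL_n(\FF)$ is Zariski dense in $\GL_n(\overline\FF)$, a polynomial function vanishing on a similarity orbit over $\FF$ vanishes on the orbit over $\overline\FF$.

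Also, for $n\ge3$, a map which becomes standard over $\overline\FF$ is standard over $\FF$. Indeed, if $Y\in\g$ has rank one, then $x-\mu(Y)$ is an invariant factor of $\Phi(Y)$, so $\mu$ is defined over $\FF$. Comparing the images of $E_{12},E_{23},E_{13}$ gives $\gamma\in\FF$. Finally, $T$ is the unique solution, up to a scalar, of a linear system over $\FF$.
\end{remark}

Section~\ref{S2} treats multilinear polynomials by means of a rigidity theorem. Section~\ref{S3} applies this theorem to a relation of least degree and so reaches arbitrary polynomials. Section~\ref{S4} collects examples which mark the limits of the results.

\section{Multilinear polynomials}\label{S2}

Let $\p^*$ denote $\p$ with all its monomials reversed. A multilinear polynomial is {\em proper\/} if it becomes zero whenever one of its variables is replaced by $1$.

\begin{theorem}\label{multi}
Let $\p_1,\p_2$ be nonzero multilinear polynomials in $x_1,\dots,x_k$, where $k\ge2$, and let $n\ge3k+23$. A linear map $\Phi:\M_n\to\M_n$ sends the zeros of $\p_1$ to zeros of $\p_2$ if and only if one of the following holds:
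\begin{itemize}
\item[{\rm (i)}] $\p_2$ vanishes on the range of $\Phi$;
\item[{\rm (ii)}] $\Phi$ has the form {\rm(\ref{st1})} on $\M_n$, and $\p_2$ is a scalar multiple of $\p_1$;
\item[{\rm (iii)}] $\Phi$ has the form {\rm(\ref{st2})} on $\M_n$, and $\p_2$ is a scalar multiple of $\p_1^*$.
\end{itemize}
In {\rm(ii)} and {\rm(iii)} it is required that $\mu=0$ unless $\p_1$ is proper.
\end{theorem}

The proof rests on the following notion. The idea of factoring a multilinear map through products goes back to \cite{BS} and to the theory of zero product determined algebras, see \cite{BBFI}.

\begin{de}
A $d$-linear map $B$ on $\g$ {\em factors through products\/} if there are linear maps $L_\sigma$ on $\M_n$ with
$$B(Y_1,\dots,Y_d)=\sum_{\sigma\in{\cal S}_d}L_\sigma(Y_{\sigma(1)}\cdots Y_{\sigma(d)})\qquad(Y_i\in\g).$$
\end{de}

For a multilinear polynomial $f$ we write $f_\Phi(Y_1,\dots,Y_d):=f(\Phi(Y_1),\dots,\Phi(Y_d))$.

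\begin{theorem}\label{rigid}
Let $f$ be multilinear of degree $d\ge2$, let $n\ge3d+23$, and let $\Phi:\g\to\M_n$ be linear. If $f_\Phi$ factors through products and is not zero on $\sln^d$, then $\Phi$ is standard on $\g$.
\end{theorem}

\subsection{The proof of Theorem~\ref{rigid}}

By Remark~\ref{ext} we may assume throughout this subsection that $\FF$ is algebraically closed.

A {\em pattern\/} is a directed graph on $\{1,\dots,d\}$, loops allowed, in which at most one arrow enters and at most one arrow leaves each vertex. Its components are paths $P_1,\dots,P_s$, possibly of one vertex, and cycles $C_1,\dots,C_r$. For such a pattern $\pi$ and an $s$-linear form $\omega$ on $\M_n$ (a scalar if $s=0$), put
$$[\pi,\omega](Y_1,\dots,Y_d):=\omega(Y_{P_1},\dots,Y_{P_s})\,\Tr Y_{C_1}\cdots\Tr Y_{C_r},$$
where $Y_P$ is the product of the $Y_i$ along $P$.

A {\em realization\/} of $\pi$ is a tuple similar to $(E_{a_1b_1},\dots,E_{a_db_d})$, where the $a_i$ are distinct, the $b_i$ are distinct, and $b_i=a_j$ exactly when $i\to j$ is an arrow. If $\pi$ has no loops, its realizations lie in $\sln^d$. Observe that $[\pi',\omega]$ vanishes on the realizations of $\pi$ unless $\pi'$ is a subgraph of $\pi$.

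\begin{lemma}\label{expand}
Let $n\ge2d$. Every $d$-linear form on $\M_n$ can be written as $\beta=\sum_{\pi\in\Pi}[\pi,\omega_\pi]$, where each $[\pi,\omega_\pi]$ is nonzero on some realization of $\pi$. In particular, if $\pi$ is minimal in $\Pi$ under inclusion, then $\beta$ is nonzero on some realization of $\pi$.
\end{lemma}

\begin{proof}
Let $1\le s\le d$. Consider the variety ${\cal V}$ of columns $v_1,\dots,v_s$ and rows $\xi_1,\dots,\xi_s$ with $\xi_iv_j=0$ for all $i,j$. The $s^2$ polynomials $\xi_iv_j$ generate a prime ideal. This is classical (cf.\ \cite{DS}), and we recall the reason. The part of $\cal V$ where the $v_j$ span a space of dimension $r$ has dimension $sn+r(n-r)$. This is less than $2sn-s^2$ for $r<s$, so the part $r=s$ is dense. That part is irreducible, and the equations have independent differentials on it. Thus we have an irreducible, generically reduced complete intersection, which is therefore reduced. Note also that the points with independent $v_j$ and independent $\xi_i$ form a single dense $\GL_n$-orbit in $\cal V$.

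Suppose a term $[\pi,\omega]$ vanishes on all realizations of $\pi$. If $s=0$, it is zero. Otherwise $\omega(v_1\xi_1,\dots,v_s\xi_s)$ vanishes on $\cal V$, so it equals $\sum(\xi_iv_j)h_{ij}$. We may take $h_{ij}$ multilinear in the remaining vectors. The $(i,j)$ summand gives a term $[\pi',\omega']$, where $\pi'$ is $\pi$ with an additional arrow from the end of $P_i$ to the beginning of $P_j$.

Now start with $\beta$, viewed as a term whose pattern has no arrows. Apply this replacement wherever possible, in order of increasing number of arrows, collecting terms with equal patterns at each stage. The result is the required expansion.
\end{proof}

\begin{lemma}\label{crit}
Let $d\ge2$ and $n\ge2d$. Suppose a $d$-linear form $\beta$ on $\g$ vanishes on all realizations of disconnected patterns which lie in $\g^d$. Then $\beta$ factors through products. If moreover $\beta$ vanishes on $\sln^d$, then $\beta=0$.
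\end{lemma}

\begin{proof}
Extend $\beta$ to $\M_n$ and expand it. If $\g=\sln$, discard the patterns with loops, whose terms vanish on $\g^d$. A subgraph of a disconnected pattern is disconnected, so by Lemma~\ref{expand} all remaining patterns are connected. Each is a single path or a single cycle, and its term factors through products. Such patterns have no loops. So if any remain, a minimal one gives a nonzero value on $\sln^d$.
\end{proof}

\begin{lemma}\label{rank}
Let $n\ge3$. A nonzero symmetric or skew-symmetric bilinear form on $\sln$ which factors through products has rank at least $2n-3$.
\end{lemma}

\begin{proof}
Write $\beta(X,Y)=\Tr(CXY+C'YX)$. If $C,C'$ are scalar, the rank is at least $n^2-2$. Otherwise we may assume that $C$ is nonscalar. Choose a column $a$ and a row $b$ with $ba=0$ and $\kappa:=bCa\ne0$. The form vanishes on each of the spaces
$${\cal X}=\{a\xi:\xi a=0\},\qquad{\cal Y}=\{vb:bv=0\},$$
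and $\beta(a\xi,vb)=\kappa\,\xi v$. So an element of ${\cal X}+{\cal Y}$ in the radical of $\beta$ is a multiple of $ab$. But $\beta(X,ab)=\Tr(XM)$ with $M=abC+C'ab$. Since $M$ has rank at most two and $Ma=\kappa a$, it is nonscalar. Hence the radical meets the $(2n-3)$-dimensional space ${\cal X}+{\cal Y}$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
In Steps 1--5 we assume $d\ge3$, and we use only $n\ge3d+20$.
\medskip

{\bf Step 1.} {\em The space $K=\sln\cap\Ker\Phi$ has dimension at most five.}

Let $\beta=\sum_\sigma\Tr(C_\sigma Y_{\sigma(1)}\cdots Y_{\sigma(d)})$ be an entry of $f_\Phi$ which is nonzero on $\sln^d$. It vanishes when an argument lies in $K$. If all $C_\sigma$ are scalar, then $\{Y\in\sln:\beta(Y,\sln,\dots,\sln)=0\}$ is a proper similarity invariant subspace of $\sln$, so $\dim K\le1$. Otherwise we renumber the variables so that $C:=C_{\rm id}$ is nonscalar.

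Take $a,b$ with $ba=0$ and $bCa\ne0$, and let $Y\in K$ satisfy $bYa=0$. Let $v,\xi$ be any vectors with $\xi a=bv=\xi v=0$. Put
$$Y_1=a\xi,\qquad Y_2=Y,\qquad Y_j=v_j\xi_j\quad(3\le j\le d).$$
Here $v_3=v$, $\xi_d=b$, $\xi_jv_{j+1}=1$ for $3\le j<d$, and all other products of one of the rows $\xi,\xi_j$ with one of the columns $a,v_j$ are zero. Such vectors exist because the pairing between the annihilators of $\{a,v\}$ and of $\{\xi,b\}$ has rank at least $n-4$. Only two orders can give a nonzero product, namely
$$Y_1Y_2\cdots Y_d=(\xi Yv)\,ab,\qquad Y_3\cdots Y_dY_2Y_1=(bYa)\,v\xi=0.$$
Hence $(\xi Yv)(bCa)=0$.

Thus, on $\{\xi:\xi a=0\}\times\Ker b$, the form $\xi Yv$ vanishes whenever the irreducible form $\xi v$ does. It is therefore a multiple of it, that is,
$$(Y-\lambda\Id)\Ker b\subseteq\FF a\quad\hbox{for some }\lambda\in\FF.$$
Choose two pairs $(a_1,b_1)$, $(a_2,b_2)$ as above, with $a_1,a_2$ independent and $b_1,b_2$ independent. Suppose $Y\in K$ and $b_1Ya_1=b_2Ya_2=0$. Restricting to $\Ker b_1\cap\Ker b_2$ shows that the two scalars $\lambda$ agree and that $Y-\lambda\Id$ vanishes there. So $Y\in\Lin\{\Id,a_1b_2,a_2b_1\}$, and $\dim K\le5$.
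\medskip

For a rank-one matrix $Y=v\xi\in\g$ we now put
$$A:=\Phi(Y),\qquad S:=\Phi\bigl(\{Y'\in\sln:Y'v=0,\ \xi Y'=0\}\bigr).$$
By Step 1, $S$ has codimension at most $2n+5$ in $\M_n$. Since $f_\Phi$ factors through products, $f$ vanishes whenever one argument is $A$ and the others lie in $S$.
\medskip

{\bf Step 2.} {\em For every column $w$ and every row $u$,}
\begin{equation}\label{small}
\begin{aligned}
\dim\{MAw:M\in S,\ Mw=0\}&\le d+2,\\
\dim\{uAM:M\in S,\ uM=0\}&\le d+2.
\end{aligned}
\end{equation}

By symmetry it suffices to prove the first inequality. We adapt the staircase argument from the theory of polynomial identities. For a subspace $H\subseteq\FF^n$ let $S_H=\{M\in S:MH=0\}$. Call $z$ {\em poor for $H$\/} if $\dim S_Hz\le d+2$. If three poor vectors were independent modulo $H$, then $S_H$ would have codimension at least $3(n-d-2)>2n+5$ in $\{M:MH=0\}$. Hence the vectors poor for $H$ span a space of dimension at most $\dim H+2$.

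Put $w_0=w$, $w_1=Aw$, and suppose that $w_1$ is not poor for $\FF w_0$. We construct $w_2,\dots,w_d$, writing $H_j=\Lin\{w_0,\dots,w_j\}$. If $2\le j\le d$ and $w_{j-1}$ is not poor for $H_{j-2}$, then
$$\dim S_{H_{j-2}}w_{j-1}>d+2\ge\dim H_{j-1}+2.$$
So there is $M_j\in S_{H_{j-2}}$ such that $w_j:=M_jw_{j-1}$ is not poor for $H_{j-1}$. In particular $w_d\ne0$.

As $M_j$ annihilates $w_0,\dots,w_{j-2}$, the only ordering of $A,M_2,\dots,M_d$ whose product does not annihilate $w$ is $M_d\cdots M_2A$. Substituting these matrices according to a monomial of $f$ gives a nonzero value, a contradiction.
\medskip

{\bf Step 3.} {\em The matrix $A$ is a scalar plus a matrix of rank at most one.}

Suppose not. We claim that $w_1,Aw_1,w_2,Aw_2$ are independent for some $w_1,w_2$. Take $w_1$ such that $H_1=\Lin\{w_1,Aw_1\}$ is a plane. If no $w_2$ works, then $Az\in\lambda_z z+H_1$ for all $z\notin H_1$. By additivity $\lambda_z=\lambda$ is constant. So $A-\lambda\Id$ has rank two, and its image is $H_1\ni w_1$. There is at most one $\lambda$ for which $A-\lambda\Id$ has rank two, so it suffices to choose $w_1$ outside this image.

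Let $H$ be the span of these four vectors. By (\ref{small}), the restrictions $M|_H$, $M\in S$, form a space of dimension at most $2(n+d+2)$. So $S$ is annihilated by $2(n-d-2)$ independent functionals which depend only on $M|_H$. Likewise, for independent $u,uA$, it is annihilated by $n-d-2$ independent functionals which depend only on $uM$ and $uAM$. The functionals of both kinds at once form a space of dimension $8$. Therefore $3(n-d-2)-8\le2n+5$, contrary to $n\ge3d+20$.
\medskip

{\bf Step 4.} {\em There are invertible $P,Q$ and a functional $\mu$ such that $\Phi(Y)-\mu(Y)\Id$ is identically $PYQ$ or identically $PY^tQ$.}

Let $\cal O$ be the polynomial ring in the entries of $v$ and $\xi$ if $\g=\M_n$, and its quotient by $(\xi v)$ if $\g=\sln$. It is a bigraded factorial ring, in the second case by the Klein--Nagata theorem on quadrics. The entries $a_{ij}\in\cal O$ of $\Phi(v\xi)$ have bidegree $(1,1)$. By Step 1 some off-diagonal entry is nonzero, say $a_{32}$.

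By Step 3, $\Phi(v\xi)-\mu\Id$ has rank one over the fraction field, where $\mu=a_{11}-a_{12}a_{31}/a_{32}$. Being an eigenvalue, $\mu$ is integral over $\cal O$, so it lies in $\cal O$. It has bidegree $(1,1)$ and is thus a linear functional of $v\xi$.

Over a factorial ring, a rank-one matrix is a column times a row. Here the two factors are bihomogeneous, with bidegrees adding up to $(1,1)$. Neither is constant, since otherwise $\Phi$ would have rank at most $n+1$. So one is linear in $v$ and the other in $\xi$, which gives the two formulas. Step 1 forces $P$ and $Q$ to be invertible.
\medskip

{\bf Step 5.} {\em The map $\Phi$ is standard.}

The hypotheses survive if we precede $\Phi$ by transposition or follow it by a similarity. So let $\Phi(Y)=GY+\mu(Y)\Id$ with $G$ invertible. Suppose $Gv\notin\FF v$ for some $v$. Choose $\xi$ and $w$ such that $\xi v=0$, $\xi w=1$, and $v,Gv,w$ are independent. For $Y=v\xi$ we have $Aw\in Gv+\FF w$.

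Let $Y'$ run over the matrices with $\xi Y'=0$, $Y'v=Y'w=0$ and $\Tr Y'=\mu(Y')=0$. Then $M=GY'$ lies in $S$ and annihilates $w$. The vectors $MAw=GY'Gv$ form a space of dimension at least $n-3$, contradicting (\ref{small}). Hence $G$ is scalar.
\medskip

{\bf Step 6.} {\em The case $d=2$.}

Now $n\ge29$, and we may take $f=xy+\lambda yx$. Put $R=\Phi(\sln)$. If $\lambda^2\ne1$, then $xy$ is a combination of $f(x,y)$ and $f(y,x)$. So $\Phi(X)\Phi(Y)$ factors through products and is nonzero on $\sln^2$. Its entries are forms of rank at most $n$, hence $R$ is not commutative by Lemma~\ref{rank}, and we may replace $f$ by $xy-yx$. Thus we assume that $f=xy-yx$, or that $f=xy+yx$ and the characteristic is not two.

The polynomial $h(x,y,z)=[x,f(y,z)]$ satisfies
$$h(x,y,z)+h(y,z,x)+h(z,x,y)=0.$$
Consequently $h_\Phi$ vanishes when one of its arguments has zero products, on both sides, with the other two. By Lemma~\ref{crit}, $h_\Phi$ factors through products. By the case $d=3$, either $\Phi$ is standard, or the set $J=f(R,R)$ commutes with $R$. We exclude the latter.

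View $\FF^n$ as a module over the algebra generated by $R$. Let $W$ be a subquotient of least dimension on which $J$ acts nontrivially. The elements of $J$ act on $W$ as module endomorphisms.

If $W$ is simple, then $f_\Phi(X,Y)$ acts as a scalar $\beta(X,Y)$. By Lemma~\ref{rank}, $\beta$ is nondegenerate on some subspace of dimension $2(n-2)$. So $W$ is a nonzero module over the Weyl or Clifford algebra of this subspace. Such modules have dimension at least $2^{n-2}>n$, a contradiction.

If $W$ is not simple, then $W'=\{w:Jw=0\}$ is its unique maximal submodule, by minimality. Take $E\in J$ with $EW\ne0$. Then $L=EW\cong W/W'$ is simple, and $L\subseteq W'$. Since $JL=0$, the elements of $R$ commute, respectively anticommute, on $L$. Hence $\dim L=1$, and $\Phi(X)$ acts on $L$ and on $W/W'$ by the same scalar $\nu(X)$, which is zero in the anticommuting case. Subtracting $\nu(X)$ from $\Phi(X)$ does not change $f_\Phi$. The resulting operators map $W$ into $W'$ and annihilate $L$. So each matrix coefficient of $f_\Phi$ on $W$ is a form on $\sln$ of rank at most $2\dim(W'/L)\le2n-4$. This contradicts Lemma~\ref{rank}.
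\end{proof}

\subsection{The proof of Theorem~\ref{multi}}

We need one more lemma. Borel's fixed point theorem \cite[Theorem 10.4]{Bor} says that a connected solvable group acting on a nonempty projective variety has a fixed point. We apply it to subspaces in the manner of \cite{DKK}.

\begin{lemma}\label{PI}
If a nonzero multilinear polynomial of degree $d$ vanishes on a subspace $R\subseteq\M_n$, then $\dim R\le n(n+d)/2$.
\end{lemma}

\begin{proof}
Over $\overline\FF$, the subspaces of a given dimension on which the polynomial vanishes form a projective variety. So we may assume that $R$ is invariant under diagonal similarities. It is then spanned by diagonal matrices and matrix units. Join $i\ne j$ by an edge if both $E_{ij}$ and $E_{ji}$ lie in $R$. A path with $d$ edges would give $d$ matrix units whose product is nonzero in exactly one order, which is impossible. By the Erd\H os--Gallai theorem \cite{EG}, a graph with no such path has at most $(d-1)n/2$ edges. Hence $\dim R\le n+\binom n2+(d-1)n/2$.
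\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi}]
Sufficiency is clear. For necessity, note that each realization of a disconnected pattern is a zero of $\p_1$. By Remark~\ref{ext}, Lemma~\ref{crit} and Theorem~\ref{rigid}, either (i) holds or $\Phi$ is standard on $\M_n$. In the second case we may assume $\Phi(X)=X+\mu(X)\Id$, after replacing $\p_2$ by $\p_2^*$ if (\ref{st2}) occurs.

Suppose $\mu(Y)\ne0$ for a rank-one matrix $Y$. There is a subalgebra ${\cal B}\cong\M_{n-2}$ with $Y{\cal B}={\cal B}Y=0$. Put $Y$ in position $i$ and elements of ${\cal B}\cap\Ker\mu$ in the other positions. This is a zero of $\p_1$. It follows that $\p_2|_{x_i=1}$ vanishes on ${\cal B}\cap\Ker\mu$, so it is the zero polynomial by Lemma~\ref{PI}.

Thus $\mu=0$ or $\p_2$ is proper. In both cases every zero of $\p_1$ in $\M_n^k$ is a zero of $\p_2$. The multilinear Nullstellensatz of Bajuk, Bre\v sar, Fagundes and Ioppolo \cite[Section 4]{BBFI} states that, for $k<2n-3$, this forces $\p_1$ and $\p_2$ to be linearly dependent.
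\end{proof}

\section{Arbitrary polynomials}\label{S3}

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $\p\in\FF\langle x_1,\dots,x_k\rangle$ have degree $D\ge2$. There is $N=N(\p)$ such that the following holds for every $n\ge N$ and every linear map $\Phi:\M_n\to\M_n$ which preserves the zeros of $\p$.
\begin{itemize}
\item[{\rm (a)}] If $\p$ has zero constant term, then $\Phi$ is standard on $\sln$ or degenerate.
\item[{\rm (b)}] The same holds for any constant term, provided that $D=2$ or $\p$ has no nonzero relation of degree at most two.
\item[{\rm (c)}] In the remaining cases there is at most one further possibility: the space $\Phi(\sln)$ is commutative or consists of square-zero matrices.
\end{itemize}
\end{theorem}

In particular, the bijectivity in the conjecture of \cite{CFL} can be replaced by roughly half of the full rank.

\begin{corollary}\label{half}
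Let $n\ge N(\p)$, and suppose the zeros of size $n$ form a nonempty set which is not an affine subspace. Then every linear preserver of rank greater than $n(n+D)/2+1$ is standard on $\sln$.
\end{corollary}

\begin{corollary}\label{one}
For every polynomial of degree at least two in one variable and all large $n$, each linear preserver of its zeros is standard on $\sln$ or degenerate.
\end{corollary}

\begin{corollary}\label{hom}
Let $h$ be a polynomial of degree at least two with zero constant term. If $n$ is large and a linear map satisfies $\Phi(h(X))=h(\Phi(X))$ for all $X\in\M_n^k$, then $\Phi$ is standard on $\sln$ or vanishes on $\sln$.
\end{corollary}

\subsection{The proof of Theorem~\ref{main}}

We may assume that there is a zero of size $n$, since otherwise ${\cal H}_n$ is empty. We first eliminate the relations of degree one. After a linear change of variables they are spanned by polynomials $x_j-c_j$, $j>l$. A preserver must fix the matrices $c_j\Id$. It therefore preserves the zeros of $\p(x_1,\dots,x_l,c_{l+1},\dots,c_k)$, and if it is degenerate for this polynomial, it is degenerate for $\p$. If $\p(0)=0$, then all $c_j$ are zero. If the new polynomial is zero, there is nothing to prove.

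So we assume that $\p\ne0$ has degree at most $D$, and that the least degree $d$ of a nonzero relation satisfies $2\le d\le D$.

Call a zero $X$ {\em rich\/} if there are columns $h_1,\dots,h_{2D}$ such that the vectors $w(X)h_a$, with $w$ running over the words of length less than $d$, are independent, and there are $2D$ rows with the analogous property. Rich zeros exist. Indeed, some finite direct sum $A_0$ of zeros is annihilated by no nonzero polynomial of degree less than $d$. If $A_0$ has size $r$, then the sum $A$ of $2Dr$ copies of $A_0$ is rich. So is $A\oplus A'$ for every zero $A'$.

\begin{lemma}\label{traces}
For large $n$, a polynomial function of degree at most $D$ on $\M_n^k$ which vanishes on $X+\sln^k$ for all rich zeros $X$ vanishes on ${\cal H}_n$. In particular, if there is a zero of size $n$, there is a rich one.
\end{lemma}

\begin{proof}
Let $\Sigma_n\subseteq\FF^k$ be the set of traces of zeros of size $n$. Let $\delta_n$ be the dimension of the space of commutative polynomials of degree at most $D$ vanishing on $\Sigma_n$. If $a$ is the size of $A$, then $\Sigma_{n-a}+\Tr A\subseteq\Sigma_n$, so $\delta_n\le\delta_{n-a}$. Equality therefore holds for all large $n$. For such $n$, a polynomial of degree at most $D$ which vanishes on the traces of rich zeros vanishes on $\Sigma_n$. Apply this to $(t_i)\mapsto P((t_iE_{11}+Y_i)_i)$, where $P$ is the given function and $Y\in\sln^k$. The last assertion is the case $P=1$.
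\end{proof}

In the next three lemmas we work over $\overline\FF$. The {\em leading form\/} of a nonzero polynomial function $P$ on $X+\sln^k$ is the homogeneous part of highest degree of $Y\mapsto P(X+Y)$. Call a tuple $W$ {\em short\/} if it is similar to $W_0\oplus0$, where $W_0$ has size at most $2D$ and all words of length $d$ vanish at $W_0$.

\begin{lemma}\label{cone}
Let $X$ be rich. If a nonzero polynomial function on $X+\sln^k$ vanishes on the similarity orbit of $X$, then its leading form vanishes on all short tuples.
\end{lemma}

\begin{proof}
The common zero set ${\cal C}\subseteq\sln^k$ of all such leading forms is closed and similarity invariant. Decompose the column space as $U_0\oplus\dots\oplus U_{d-1}$. Here $U_j$, for $j<d-1$, is spanned by the $w(X)h_a$ with $w$ of length $j$, and $U_{d-1}$ contains those with $w$ of length $d-1$. Let $G_t$ act on $U_j$ as $t^{-j}$. Then $t(G_tXG_t^{-1}-X)$ is polynomial in $t$. Its value $X^0$ at $t=0$ agrees with $X$ on $U_0,\dots,U_{d-2}$ and vanishes on $U_{d-1}$. Putting $t=0$ in $t^{\deg P}P(G_tXG_t^{-1})=0$ shows that $X^0\in\cal C$.

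As a module over the free algebra modulo words of length $d$, the tuple $X^0$ is the sum of a free module of rank $2D$ and a trivial module. So it has $W_0$ as a quotient. Hence $X^0$ is similar to $\left(\begin{smallmatrix}V&*\\0&W_0\end{smallmatrix}\right)$, where $V$ is a strictly upper triangular tuple, of size $c$ say. Conjugating by ${\rm diag}(t^c,\dots,t,1,\dots,1)$ and putting $t=0$ gives $0\oplus W_0\in\cal C$.
\end{proof}

\begin{lemma}\label{cycles}
Let $f$ be multilinear of degree $d$, and let $\lfloor n/d\rfloor^2>d!\,n$. If $f_\Phi$ vanishes on the realizations of all disconnected patterns without cycles, then $f_\Phi$ factors through products on $\sln$.
\end{lemma}

\begin{proof}
Expand an entry $\beta$ of $f_\Phi$ by Lemma~\ref{expand}, and discard the patterns with loops. We must show that the remaining ones are connected. If not, take a minimal disconnected one, $\pi$, and a realization $Y$ with $\beta(Y)=\kappa\ne0$. Choose a basis in which $Y$ consists of matrix units. By hypothesis $\pi$ has a cycle, say $1\to\dots\to c\to1$ with $c\ge2$.

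Keep $Y_{c+1},\dots,Y_d$. Choose disjoint sets $J_1,\dots,J_c$, each consisting of $\lfloor n/d\rfloor$ indices not used by these matrices. For $i\le c$, replace $Y_i$ by any matrix supported in the block $J_i\times J_{i+1}$, where $J_{c+1}=J_1$. Only subgraphs of $\pi$ can contribute, so $\beta=\kappa\Tr(Y_1\cdots Y_c)$. With identity blocks for $Y_3,\dots,Y_c$, this is a bilinear form in $Y_1,Y_2$ of rank $\lfloor n/d\rfloor^2$. But each of the at most $d!$ monomials of $f$ contributes a form of rank at most $n$, a contradiction.
\end{proof}

\begin{lemma}\label{border}
Let $d\ge3$, let $X$ be rich, and let $K\subseteq\sln$ be a subspace of dimension greater than $(4D+1)n$. Suppose a polynomial function $P$ of degree at most $D$ on $X+\sln^k$ vanishes on the orbit of $X$ and is invariant under translation by $K^k$. Then $P=0$.
\end{lemma}

\begin{proof}
Suppose $P\ne0$. The pairs $(K,\overline\FF P)$ with these properties, $\dim K$ being fixed, form a projective variety on which $\GL_n$ acts. By Borel's theorem we may assume that our pair is fixed by the upper triangular group.

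The weight of $P$ under the diagonal group is a sum of at most $D$ roots. So it is supported in a set $J$ of $2D$ indices. Let $G\cong\GL_{n-2D}$ be the subgroup acting on the other indices. A Borel subgroup of $G$ fixes $P$, and hence so does $G$.

The space $K$ is spanned by diagonal matrices and matrix units. In view of its dimension it contains some $E_{ij}$ with $i\ne j$ and $i,j\notin J$. Conjugating by $G$, we see that $P$ does not change when a trace-zero matrix supported outside $J$ is added to any argument. So $P$ is a polynomial in the {\em border entries}, that is, in the entries whose row or column lies in $J$.

To reach a contradiction, we show that the border entries are algebraically independent on the orbit. Let $e_a$ and $e_a^t$, $a\in J$, be the standard columns and rows. Replace $X$ by a generic conjugate. As $X$ is rich and $d\ge3$, the columns $w(X)e_a$ with $w$ of length at most two are independent, and so are the rows $e_a^tw(X)$. It suffices to prove that the map from $\GL_n$ to the border entries of the conjugates of $X$ has surjective differential at $\Id$. Dually, we must show that
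\begin{equation}\label{comm}
\sum_i(X_iC_i-C_iX_i)=0
\end{equation}
has no nonzero solution with all $C_i$ supported on the border.

Write $C_i=\sum_{a\in J}(e_a\eta_{ia}+u_{ia}e_a^t)$, where the rows $\eta_{ia}$ vanish at the positions in $J$. Let $\Theta$ be the span of all $e_a^t$ and $e_a^tX_i$. Applying (\ref{comm}) to a column $z$ annihilated by $\Theta$ gives
$$\sum_{i,a}(\eta_{ia}z)\,X_ie_a=\sum_{i,a}(\eta_{ia}X_iz)\,e_a.$$
Hence $\eta_{ia}\in\Theta$ and $\sum_i\eta_{ia}X_i\in\Theta$. By the independence of the rows, $\eta_{ia}$ is then a combination of the $e_b^t$, $b\in J$, so $\eta_{ia}=0$. Now (\ref{comm}) reads $\sum X_iu_{ia}\,e_a^t=\sum u_{ia}\,e_a^tX_i$, and this gives $u_{ia}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be large, and suppose that $\Phi$ is not standard on $\sln$. Put $R=\Phi(\sln)$. Fix a relation $\q$ of degree $d$, and let $\q_d$ be its homogeneous part of that degree. The entries of $\p\circ\Phi$ and $\q\circ\Phi$ vanish on the orbit of every zero of size $n$, also over $\overline\FF$.
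\medskip

{\bf Step 1.} {\em We have $\dim R\le n(n+d)/2$.}

By Lemmas~\ref{traces} and \ref{cone}, $\q_d(\Phi(W))=0$ for every short $W$. Given indices $l_1,\dots,l_d$, substitute
$$x_l=\sum_{i:\,l_i=l}t_iy_i$$
into $\q_d$, and let $f(y_1,\dots,y_d)$ be the coefficient of $t_1\cdots t_d$. We call $f$ a {\em linearization}. Its coefficient at $y_1\cdots y_d$ is the coefficient of $\q_d$ at $x_{l_1}\cdots x_{l_d}$, so some linearization is nonzero.

This substitution turns a realization of a disconnected pattern without cycles into a short tuple. So $f_\Phi$ factors through products on $\sln$, by Lemma~\ref{cycles}. By Theorem~\ref{rigid}, every linearization vanishes on $R$. Now apply Lemma~\ref{PI}.
\medskip

{\bf Step 2.} {\em If $d\ge3$, then $\Phi$ is degenerate.}

The space $K=\sln\cap\Ker\Phi$ has dimension at least $n(n-d)/2-1$, which exceeds $(4D+1)n$ for large $n$. Apply Lemmas~\ref{border} and \ref{traces} to the entries of $\p\circ\Phi$.
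\medskip

{\bf Step 3.} {\em If $d=2$, then $\q\circ\Phi$ vanishes on ${\cal H}_n$, and $R$ is commutative or consists of square-zero matrices.}

Let $X$ be rich, and suppose that an entry $P$ of $\q\circ\Phi$ is nonzero on $X+\sln^k$. It is not constant, as $P(X)=0$. Its quadratic part is additive, because all linearizations vanish on $R$. So its leading form is additive. By Lemma~\ref{cone} this form vanishes on short tuples, and they generate the additive group $\sln^k$. This is absurd. Lemma~\ref{traces} now gives the first claim.

In particular, $\q_2=\sum c_{ij}x_ix_j$ vanishes on $R^k$. If $\sum c_{ij}\lambda_i\lambda_j\ne0$ for some scalars $\lambda_i$, the substitution $x_i=\lambda_iM$ gives $M^2=0$ for all $M\in R$. Otherwise $(c_{ij})$ is a nonzero alternating matrix, and $R$ is commutative.
\medskip

This proves (b) and (c). It remains to prove (a) when $d=2$, so let $\p(0)=0$.
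\medskip

{\bf Step 4.} {\em If $\p$ has no linear term, then $\Phi$ is degenerate.}

Let $\m$ be the ideal generated by the variables, and let $e\ge1$ be the least degree of a monomial of $\p$. The left multiplications by the $x_i$ on $\FF\langle x_1,\dots,x_k\rangle/((\p)+\m^{D+1})$ form a zero $L$ with $\Tr L=0$. We claim that
\begin{equation}\label{nak}
h\ne0,\quad\deg h\le e,\quad h(L)=0\qquad\Longrightarrow\qquad\p\in(h).
\end{equation}
Indeed, $h\in c\p+\m(\p)+(\p)\m+\m^{D+1}$ for a scalar $c$. Comparing lowest terms, we see that $c\ne0$ and that $h$ is homogeneous. Modulo $(h)+\m^{D+1}$ we thus have $(\p)=\m(\p)+(\p)\m$, and iteration gives $(\p)=0$. Since $(h)$ is a homogeneous ideal and $\deg\p\le D$, it follows that $\p\in(h)$.

If $e\ge2$, then (\ref{nak}) gives $\p\in(\q)$, and Step 3 applies.
\medskip

{\bf Step 5.} {\em If $\p$ has a nonzero linear term, then $\Phi(\sln)=0$, so $\Phi$ is degenerate.}

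We may assume that the linear term is $x_k$. Recall the zero $A_0$, at which no nonzero polynomial of degree at most one vanishes. We claim that one of the following holds:
\begin{itemize}
\item[(I)] $A_0$ can be chosen with $\Tr A_0=0$;
\item[(II)] for large $n$, no nonzero polynomial of degree at most $D$ vanishes on the set $\Sigma_n$ of traces of zeros of size $n$.
\end{itemize}
In characteristic $\ell>0$ we get (I) by taking $\ell$ copies of $A_0$. If $\p\notin(x_k)$, then $A_0=L$ will do, by (\ref{nak}). In the remaining case every tuple with last member $0$ is a zero. By adding a $1\times1$ summand we can thus adjust the first $k-1$ traces of a zero at will. Let $\tau$ be the last trace of $A_0$. If $\tau=0$ we get (I). Otherwise $\Sigma_n\supseteq\FF^{k-1}\times\{0,\tau,\dots,D\tau\}$ for large $n$, which gives (II).

Put $\g=\sln$ in case (I), and $\g=\M_n$ otherwise. Zeros may be padded with zero blocks, so $\g^k$ contains a rich zero. Together with Lemma~\ref{traces}, this gives in both cases:
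\begin{quote}
$(*)$ a polynomial function of degree at most $D$ on $\g^k$ which vanishes on $X+\sln^k$ for all rich zeros $X\in\g^k$ is zero.
\end{quote}
Hence $\q\circ\Phi$ vanishes on $\g^k$. As in Step 3, $\Phi(\g)$ is commutative or consists of square-zero, hence anticommuting, matrices. Either way it can be triangularized over $\overline\FF$.

Let $\nu$ be a diagonal entry, regarded as a functional on $\g$. Let $\bar\p\ne0$ be the commutative image of $\p$. The function $P(X)=\bar\p(\nu(X_1),\dots,\nu(X_k))$ vanishes at all zeros in $\g^k$. Suppose $\nu(Y)\ne0$ for a rank-one nilpotent $Y$. Then the leading form of $P$ on $X+\sln^k$, with $X$ rich, is nonzero at some short tuple $(\lambda_1Y,\dots,\lambda_kY)$, contrary to Lemma~\ref{cone}. So $\nu(\sln)=0$. Now $(*)$ gives $P=0$, and therefore $\nu=0$.

Thus the non-unital algebra $\cal N$ generated by $\Phi(\g)$ is nilpotent. For every zero $X\in\g^k$, the equation $\p(\Phi(X))=0$ gives $\Phi(X_k)\in{\cal N}^2$. These matrices $X_k$ span $\g$. Indeed, they form a similarity invariant set which contains a nonscalar matrix and, when $\g=\M_n$, a matrix of nonzero trace. Hence ${\cal N}={\cal N}^2$, and so ${\cal N}=0$.
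\end{proof}

\subsection{Proof of Corollaries}

\begin{proof}[Proof of Corollary~\ref{half}]
By hypothesis, the polynomial left after eliminating the relations of degree one is nonzero. Step 1 above then bounds the rank of a preserver which is not standard on $\sln$ by $n(n+D)/2+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{one}]
The companion matrix shows that every relation is a multiple of $\p$. So Theorem~\ref{main}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hom}]
The map preserves the zeros of $x_{k+1}-h(x_1,\dots,x_k)$. This polynomial has no relation of degree one, because no nonzero polynomial vanishes on matrices of all sizes. So its hull contains $(0,\dots,0,Y)$ for all $Y\in\sln$, and a degenerate map annihilates $\sln$. Apply Theorem~\ref{main}(a).
\end{proof}

\section{Concluding remarks and examples}\label{S4}

{\em Degenerate preservers can be large, and the factor $1/2$ in Corollary~\ref{half} cannot be lowered independently of the degree.}

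\begin{example}
Let $\p$ be multilinear of degree $k$, and let $k$ divide $n$. Consider the strictly block upper triangular matrices with $k$ diagonal blocks of equal size. Every linear map onto this space preserves the zeros of $\p$, and has rank $\frac{k-1}{2k}n^2$.
\end{example}

{\em In Theorem~\ref{main}, ``standard on $\sln$'' cannot be improved to ``standard on $\M_n$''.}

\begin{example}
The zeros of $x^2$ have trace zero. So $X\mapsto X+(\Tr X)B$ preserves them for every $B$. This is why \cite{BPW} works on $\sln$.
\end{example}

{\em Some lower bound on $n$ is needed.}

\begin{example}
It is well known that every linear map on $\M_2$ which fixes $\Id$ preserves commutativity. Most of these maps are neither standard nor degenerate.
\end{example}

{\em The alternative fails as soon as the target algebra is larger.}

\begin{example}
For $X=(x_{ij})\in\M_n$ put
$$\Phi(X)=\sum_{j=2}^n(x_{1j}E_{1j}+x_{j1}E_{j,n+1})\in\M_{n+1}.$$
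Then $[\Phi(X),\Phi(Y)]=[X,Y]_{11}E_{1,n+1}$. So $\Phi$ preserves commutativity and has noncommutative range, although its rank is only $2n-2$. On the other hand, Theorem~\ref{multi} shows, by padding with zero blocks, that only its case (i) occurs for maps into $\M_m$ with $m<n$.
\end{example}

We do not know whether the extra possibility in Theorem~\ref{main}(c) is ever realized by a nondegenerate map. The bound $N(\p)$ is not explicit, since it depends on the size of $A_0$ and on Lemma~\ref{traces}.

\end{document}
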